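\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Lagrangian spheres which are not vanishing cycles]{Lagrangian spheres which are not vanishing cycles for any complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every complex dimension $n\geq 2$, we construct projective manifolds containing essential Lagrangian spheres which do not vanish in any nodal degeneration, even after a change of complex structure. The manifolds can be taken strongly rigid, or simply connected.
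\end{abstract}
\maketitle

\section{Introduction}
\noindent
A family of $n$-folds acquiring a node is modeled on
$$z_0^2+\dots+z_n^2=t,\qquad t\to 0.$$
For $t>0$ the real solutions form a sphere which shrinks to the singular point. In a K\"ahler family, parallel transport realizes this vanishing cycle as a Lagrangian sphere in the smooth fiber. Donaldson \cite{donaldson} asked about the converse.

\begin{question}\label{q}
Given a Lagrangian sphere $L$ in a projective manifold $X$ with a K\"ahler form, must $X$ have a nodal degeneration in which $L$ vanishes?
\end{question}

\noindent
This holds for curves. Greer \cite{greer} showed that it fails for $n=3$ by finding homologically non-trivial (essential) Lagrangian spheres in rigid Calabi--Yau threefolds, where Smith and Thomas \cite{st} had observed that they cannot vanish. For $n=2$, Akhmedov--Katzarkov \cite{ak} and Akhmedov--Auroux--Katzarkov \cite{aak} recently found Lagrangian spheres in Horikawa surfaces whose classes lie outside the span of the algebraic vanishing cycles. The argument of \cite{aak} carries vanishing cycles across a symplectomorphism between two deformation types, so those spheres do vanish for another complex structure. We know of no earlier surface example which survives a change of complex structure, and of no earlier example with $n\geq 4$. We supply both.

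By a \emph{nodal degeneration} we mean a proper flat map $\mathcal X\to\Delta$ from a K\"ahler space to a disk, such that $X_t$ is smooth and connected for $t\neq 0$, while $X_0$ is singular and has only ordinary double points. There may be several nodes, and $\mathcal X$ may be singular at them. The smooth fibers carry the restricted K\"ahler form. A \emph{vanishing class} is the homology class of a vanishing cycle, with either orientation.

\begin{thm}\label{A}
For every $n\geq 2$ there is a projective $n$-fold $X$ with ample canonical bundle such that:
\begin{enumerate}
\item $X$ contains an essential sphere $L$ which is Lagrangian for the K\"ahler--Einstein form;
\item every compact K\"ahler manifold homotopy equivalent to $X$ is biholomorphic to $X$ or to its conjugate;
\item no nodal degeneration has a smooth fiber homotopy equivalent to $X$.
\end{enumerate}
\end{thm}

\noindent
These manifolds owe their rigidity to a large fundamental group. Question \ref{q} also fails without one.

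\begin{thm}\label{B}
For every $n\geq 2$ there is a simply connected projective $n$-fold $X$, with an integral K\"ahler form $\omega$ and an essential Lagrangian sphere $L$, such that no symplectomorphism from $(X,\omega)$ to a smooth fiber of a nodal degeneration takes $[L]$ to a vanishing class.
\end{thm}

\noindent
We prove Thm.~\ref{A} in Sections 2--4. The examples for Thm.~\ref{B} are a K3 surface blown up at one point (Section 5), quadric bundles built from one of Greer's threefolds for odd $n$ (Section 6), and blow-ups of quadrics for even $n\geq 4$ (Section 7). For odd $n$ the obstruction depends only on the Betti and Chern numbers. For even $n$ it uses the class $[\omega]$, and we do not obtain simply connected examples with an obstruction independent of that class.

We use throughout that $X_0$ is obtained from $X_t$, up to homotopy, by attaching an $(n+1)$-cell along each vanishing cycle. Thus for $n\geq 2$ the specialization map $X_t\to X_0$ is an isomorphism on $\pi_1$, and the map $H^k(X_0)\to H^k(X_t)$ is injective for $k\leq n$ and bijective for $k<n$.

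\section{The Construction}
\noindent
Dimca, Papadima and Suciu \cite{dps} studied the fibers of maps from a product of curves to an elliptic curve. Such a fiber contains many vanishing cycles. We divide it by a free group action, of the kind that makes Beauville surfaces rigid \cite{cat00}, which prevents the fiber from moving.

Let $\zeta=e^{2\pi i/3}$ and $\Lambda=(1-\zeta)\Z[\zeta]$. Take a hyperbolic triangle in the unit disk $\D$ with angles $\frac\pi6,\frac\pi3,\frac\pi3$, with its first vertex at $0$ and its second on the positive real axis. Let $T\subset\Aut(\D)$ be the corresponding $(6,3,3)$ triangle group. The conformal map onto the equilateral triangle with vertices $0,1,-\zeta^2$ extends by Schwarz reflection to a holomorphic function
$$u:\D\to\C,\qquad u(\bar z)=\overline{u(z)},$$
which is equivariant for a surjection $\rho:T\to\Lambda\rtimes\mu_3$. The critical points of $u$ are simple, and they form the orbit $T\cdot 0=u^{-1}(\Lambda)$.

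Let $N$ be the component of $\{|u|<\sqrt3/2\}$ containing $0$. It lies in the open star of the vertex $0$, so $\gamma N$ meets $N$ only if $\gamma\in T$ fixes $0$. On $N$ there is a coordinate $s$, commuting with conjugation, such that $u=s^2$.

By Garion and Penegini \cite{gp}, almost all alternating groups have a Beauville structure of any two given hyperbolic types. For us this means that there are a simple non-abelian alternating group $\mathfrak A$ and surjections $\phi,\phi':T\to\mathfrak A$, with torsion-free kernels, such that
\begin{equation}\label{beauville}
\phi(\gamma)=\phi'(\gamma'),\quad \gamma,\gamma'\text{ of finite order}\quad\Longrightarrow\quad\gamma=\gamma'=1.
\end{equation}
Put $\phi_0=\phi_1=\phi$ and $\phi_j=\phi'$ for $2\leq j\leq n$. Put $(a_0,\dots,a_n)=(2,5,7,\dots,7)$, and note that any $n$ of these weights have greatest common divisor $1$. Define
$$h(z_0,\dots,z_n)=\sum_j a_ju(z_j),\qquad \hat X=h^{-1}(1)\subset\D^{n+1}.$$
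The critical values of $h$ lie in $\Lambda$, and $1\notin\Lambda$, so $\hat X$ is smooth.

Let $\Gamma_0\subset T^{n+1}$ consist of the tuples $\gamma$ for which the maps $\rho(\gamma_j):w\mapsto\eta w+b_j$ have a common linear part $\eta$ and satisfy $\sum a_jb_j=1-\eta$. Then
\begin{equation}\label{equiv}
h\circ\gamma-1=\eta\,(h-1),
\end{equation}
so $\Gamma_0$ preserves $\hat X$. Our manifold is
$$X=\hat X/\Gamma,\qquad \Gamma=\{\gamma\in\Gamma_0:\phi_0(\gamma_0)=\dots=\phi_n(\gamma_n)\}.$$
We will also use the torsion-free normal subgroups $K_j=\ker\phi_j\cap\rho^{-1}(\Lambda)$ of finite index in $T$, the curves $C_j=\D/K_j$, and the normal subgroup $\Gamma_1=\Gamma\cap\prod K_j$ of finite index in $\Gamma$.

\begin{prop}\label{group}
\begin{enumerate}
\item If $\gamma\in\Gamma$ and $\gamma_1,\gamma_2$ have finite order, then $\phi_j(\gamma_j)=1$ for all $j$, and each $\gamma_j$ of finite order is trivial. In particular $\Gamma$ acts freely on $\D^{n+1}$.
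\item The projections $\Gamma\to T$ and $\Gamma_1\to K_j$ are surjective, and the latter have finitely generated kernels.
\item $X$ is a projective manifold with ample canonical bundle and universal cover $\hat X$.
\end{enumerate}
\end{prop}
\begin{proof}
The first claim follows from (\ref{beauville}). The map $(\rho,\phi_j):T\to(\Lambda\rtimes\mu_3)\times\mathfrak A$ is onto, because the first factor is solvable and the second is simple and non-abelian. Given $\gamma_j\in T$, we can solve $\sum_{k\neq j}a_kb_k=1-\eta-a_jb_j$ with $b_k\in\Lambda$, and then choose each $\gamma_k$ with the required images under $\rho$ and $\phi_k$. This proves both surjectivity claims.

The group $\Gamma_1$ is the kernel of the surjection $\sum a_jb_j:\prod K_j\to\Lambda$. Hence
$$h:\D^{n+1}/\Gamma_1\to\C$$
is the base change of a map $\prod C_j\to\C/\Lambda$. It is proper, with non-degenerate critical points. As in \cite{dps}, its total space is therefore obtained from the fiber $\hat X/\Gamma_1$ by attaching cells of dimension $n+1\geq 3$. So this fiber is connected with fundamental group $\Gamma_1$, and $\hat X$ is connected and simply connected. The fiber is a hypersurface in $\prod C_j$ with trivial normal bundle, so its canonical bundle is ample, and it is a finite \'etale cover of $X$.

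Finally, repeat this argument with the $j$th factor omitted. The cells now have dimension $n\geq 2$, so $\ker(\Gamma_1\to K_j)$ is a quotient of the fundamental group of a compact manifold.
\end{proof}

\begin{prop}\label{sphere}
$X$ contains an embedded sphere $L$ which is Lagrangian for the K\"ahler--Einstein form.
\end{prop}
\begin{proof}
Since $1/a_j<\sqrt3/2$, the whole ellipsoid
$$\hat L=\Big\{s(z_j)\in\R,\ \sum a_js(z_j)^2=1\Big\}$$
lies in $N^{n+1}\cap\hat X$. If $\gamma\hat L$ meets $\hat L$, then every $\gamma_j$ fixes $0$, so $\gamma=1$ by Prop.~\ref{group}. Thus $\hat L$ embeds in $X$, and we call its image $L$.

Complex conjugation $c$ preserves $\hat X$ and normalizes $\Gamma_0$. It therefore acts on the finite cover $\hat X/(\Gamma\cap c\Gamma c)$ of $X$. The K\"ahler--Einstein form of this cover is unique, so it is pulled back from $X$ and changes sign under $c$. As $c$ fixes $\hat L$ pointwise, the form vanishes on $L$.
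\end{proof}

\section{Homology class of $L$}
\noindent
Following the strategy of \cite{greer}, we detect $[L]$ by intersecting it with a second sphere.

\begin{prop}\label{essential}
There is an $n$-cycle $L'$ in $X$ with $[L]\cdot[L']=\pm1$.
\end{prop}
\begin{proof}
Let $\lambda=1-\zeta^2\in\Lambda$, and let $p\in N$ be the point with $s(p)=1/\sqrt2$. Its stabilizer in $T$ is trivial. The segment from $u(p)=\frac12$ to $\lambda$ runs through two adjacent triangles with common vertex $1$. It lifts to an arc from $p$ to $x\cdot 0$, where $x\in T$ is a rotation of order $3$ about the second vertex of our hyperbolic triangle.

Let $\sigma\in T$ be the half-turn about $0$, and put $\sigma'=x\sigma x^{-1}$. The arc and its image under $\sigma'$ form a smooth path $I:[-1,1]\to\D$ with endpoints $p$ and $\sigma'p$, such that
$$u(I(\tau))=\lambda+\tau^2(\tfrac12-\lambda).$$
The number $1-2\lambda$ is not real, and its modulus is $\sqrt7<5\sqrt3/2$. So we may define a sphere $\hat L'\subset\hat X$, parametrized by $(\tau_0,\dots,\tau_n)\in S^n$, by
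$$z_0=I(\tau_0),\qquad z_k\in N,\quad s(z_k)=\tau_k\sqrt{(1-2\lambda)/a_k}\quad(k\geq1).$$
Let $L'$ be its image in $X$.

Suppose $z\in\hat L\cap\gamma\hat L'$ with $\gamma\in\Gamma$. Then $\gamma_k$ fixes $0$ for $k\geq1$, so by Prop.~\ref{group} these $\gamma_k$ are trivial and $\phi(\gamma_0)=1$. Each $s(z_k)$ with $k\geq 1$ is both real and a real multiple of a non-real number, so it is zero. Hence
$$z_0\in\{p,\sigma p\}\cap\gamma_0\{p,\sigma'p\},\qquad\text{so}\qquad\gamma_0\in\{1,\sigma,\sigma',\sigma\sigma'\}.$$
We have $\phi(\sigma)\neq1$ and $\phi(\sigma')\neq1$. If $\phi(\sigma\sigma')=1$, then $\phi(\sigma)$ commutes with the images of $x$ and of the stabilizer of $0$. These generate $\mathfrak A$, which has trivial center, so this is impossible.

We conclude that $\gamma=1$ and $z=(p,0,\dots,0)$. Near this point $s(z_1),\dots,s(z_n)$ are coordinates on $\hat X$. In them the two spheres are $\R^n$ and $\sqrt{1-2\lambda}\,\R^n$, which are transverse.
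\end{proof}

\section{Degenerations of $X$}
\noindent
We treat smooth and nodal fibers together. The main tool is a theorem of Catanese \cite{cat03}: a surjection with finitely generated kernel, from the fundamental group of a compact K\"ahler manifold to a surface group of genus $g\geq2$, is induced by a holomorphic map with connected fibers onto a curve of genus $g$.

\begin{prop}\label{rigid}
Let $W$ be a connected compact K\"ahler space of dimension $n$ with at worst nodes. Suppose that a continuous map $c:X\to W$ of degree $\pm1$ is bijective on $\pi_1$ and injective on $H^2(\,\cdot\,,\R)$. Then $W$ is biholomorphic to $X$ or to its conjugate.
\end{prop}
\begin{proof}
Blow up the nodes of $W$. This gives a K\"ahler manifold with fundamental group $\Gamma$. Let $\hat W$ be its universal cover and put $W_1=\hat W/\Gamma_1$. By Prop.~\ref{group} and Catanese's theorem, $\Gamma_1\to K_j$ is induced by a fibration $\pi_j:W_1\to C_j'$.

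The kernel of $\Gamma_1\to K_j$ is normal in $\Gamma$. So for $g\in\Gamma/\Gamma_1$, the restriction of $\pi_j\circ g$ to a smooth fiber of $\pi_j$ lifts to the disk and is constant. Thus $g$ descends to $C'_j$, and $\Gamma$ acts on the universal cover $\D$ of $C'_j$, extending the action of $\Gamma_1$ through $K_j$. The centralizers of $K_j$ in $T$ and in $\Aut(\D)$ are trivial. Hence this action factors through the $j$th projection and makes $T$ a cocompact Fuchsian group. Any two such realizations of a triangle group are conjugate by a hyperbolic isometry, which may reverse orientation. We obtain a $\Gamma$-equivariant map
$$(z_0,\dots,z_n):\hat W\to\D^{n+1}$$
in which each $z_j$ is holomorphic or antiholomorphic.

The function $\sum a_ju(z_j)$ is pluriharmonic and descends to the compact manifold $W_1$, so it is constant. As $\Gamma$ has elements with $\eta\neq1$, equation (\ref{equiv}) forces the constant to be $1$. Let $J$ be the set of indices for which $z_j$ is holomorphic. The partial sum over $J$ is both holomorphic and antiholomorphic, hence constant, so $\sum_{j\in J}a_jb_j$ vanishes on $\Gamma_1$. This happens only when $J$ is empty or everything.

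After conjugating $W$ if necessary, we have a holomorphic map $\hat W\to\hat X$. It is constant on the exceptional quadrics, since they are compact, so it descends to
$$F:W\to X,$$
and $F\circ c$ induces the identity on $\pi_1$. The inclusion $\iota:X\to\D^{n+1}/\Gamma$ has aspherical target, so $\iota\circ F\circ c$ is homotopic to $\iota$. Moreover $\iota_*[X]\neq0$ in real homology, because the target is K\"ahler. Therefore $F\circ c$ has degree $1$, and $F$ is bimeromorphic.

A self-map of $X$ of degree $1$ is bijective on $H^2(X,\R)$. Since $c^*$ is injective, $F^*$ is bijective on $H^2$. A curve contracted by $F$ would then have degree zero against the K\"ahler class of $W$. So $F$ is finite and bimeromorphic onto a manifold, and it is an isomorphism.
\end{proof}

\noindent
Part (1) of Thm.~\ref{A} is Props.~\ref{sphere} and \ref{essential}. For part (2), apply Prop.~\ref{rigid} to a homotopy equivalence. For part (3), apply it to the composite $X\simeq X_t\to X_0$, which shows that $X_0$ is smooth, a contradiction.\qed

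\section{Blown-up K3 Surfaces}
\noindent
We now prove Thm.~\ref{B} for $n=2$. The sphere is found on a non-projective surface and moved to a projective one through taming forms. Latschev--McDuff--Schlenk \cite{lms} and Entov--Verbitsky \cite{ev} used non-projective complex structures in this way to embed balls larger than Seshadri constants allow. Standard facts about surfaces can be found in \cite{bhpv}.

Choose $e,f$ in the K3 lattice with $e^2=f^2=0$ and $e\cdot f=1$. Put
$$h=e+f,\qquad\delta=e-f,\qquad\text{so that}\qquad h^2=2,\quad\delta^2=-2,\quad h\cdot\delta=0.$$
Take a marked K3 surface on which $h$ and $\delta$ have type $(1,1)$, with $h$ in the positive cone. Let $\mathcal S$ be the total space of its Kuranishi family over a small ball in the period domain. For $b\in\mathcal S$, let $S_b$ be the fiber through $b$, and let $X_b$ be the blow-up of $S_b$ at $b$, with exceptional curve $E$. The $X_b$ form a smooth marked family over $\mathcal S$. Consider the class
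$$a=6h-7E,\qquad a^2=23.$$
We take the ball so small that the $(1,1)$-part $\alpha_b$ of $a$ always lies in the positive cone. By \cite{buchdahl,lamari}, a class in the positive cone is K\"ahler if it is positive on every curve.

Let $\mathcal T\subset\mathcal S$ be the open set of $b$ for which $a$ contains a closed form taming $X_b$. If $\alpha_b$ is K\"ahler then $b\in\mathcal T$, since we may add the real part of a holomorphic $2$-form to a K\"ahler form.

\begin{prop}\label{moser}
Any two taming forms in the class $a$, on any two of the surfaces $X_b$, are related by a symplectomorphism which respects the markings.
\end{prop}
\begin{proof}
If $\NS(S_b)=0$, then $E$ is the only curve on $X_b$ and $\alpha_b\cdot E=7$, so $b\in\mathcal T$. Thus the open set $\mathcal T$ contains the complement of countably many complex hypersurfaces in $\mathcal S$, and it is path connected. Taming is an open and convex condition. Along a path in $\mathcal T$ we can therefore join the two given forms by a smooth path of taming forms in the class $a$, and Moser's theorem applies.
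\end{proof}

\begin{prop}\label{ample}
If $\NS(S_b)=\Z h$ and $b$ is off the ramification curve of the double cover $S_b\to\PP^2$ given by $|h|$, then $a$ is ample on $X_b$.
\end{prop}
\begin{proof}
Let $C\in|kh|$ be an irreducible curve with multiplicity $\mu$ at $b$. By Nakai's criterion it suffices to show that $7\mu<12k$. If $k=1$, then $C$ is the preimage of a line, and $\mu\leq1$. In general the genus formula gives $\mu(\mu-1)\leq2k^2+2$. For $k=2$ this yields $\mu\leq3$. For $k\geq3$ it yields $\mu<12k/7$, because $\frac{12k}{7}(\frac{12k}{7}-1)>2k^2+2$.
\end{proof}

\noindent
Such points $b$ exist by the local Torelli theorem. Let $X=X_b$ for one of them, and let $\omega$ be any K\"ahler form in the class $a$.

\begin{prop}
$(X,\omega)$ contains a Lagrangian sphere $L$ in the class $\delta$.
\end{prop}
\begin{proof}
Choose another $b\in\mathcal S$ with $\NS(S_b)=\Z\delta$. The only curve on $S_b$ is a smooth rational curve $R$ of class $\pm\delta$, and we take $b\notin R$. For small $\epsilon>0$, the class $\alpha_b-\epsilon[R]$ is positive on $R$ and $E$, so it contains a K\"ahler form $\kappa_0$ on $X_b$.

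Let $U$ be a small neighborhood of $R$ with $\bar U\cap E=\emptyset$, the preimage of a contractible Stein neighborhood of the node obtained by contracting $R$. Then $H^1(U,\OO)=0$, and $\alpha_b$ vanishes on $U$ because $\alpha_b\cdot R=0$. So on $U$ the current $\kappa_0+\epsilon[R]$ equals $dd^c\psi$, where $\psi$ is plurisubharmonic, smooth off $R$, and tends to $-\infty$ along $R$. Replace $\psi$ by its regularized maximum with a very negative constant. This produces a smooth semipositive form $\kappa\in\alpha_b$ which is zero near $R$ and K\"ahler outside $U$.

We have $a-\alpha_b=[\operatorname{Re}\sigma]$ for a holomorphic $2$-form $\sigma$ pulled back from $S_b$, and $\sigma\neq0$ because $h\notin\NS(S_b)$. The closed form
$$\Omega=\kappa+\operatorname{Re}\sigma$$
has class $a$ and vanishes on $R$. By Prop.~\ref{moser}, it remains to show that $\Omega$ tames a small deformation of $X_b$.

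Choose a hyperk\"ahler structure $(g,I,J,K)$ on $S_b$, with $I$ the given complex structure and $\operatorname{Re}\sigma=c\,g(J\cdot,\cdot)$ for a constant $c>0$. Put $I_\theta=I\cos\theta+J\sin\theta$. Blow up $b$ in each $(S_b,I_\theta)$, and trivialize this family so that the complex structure on $\bar U$ is $I_\theta$. For small $\theta$ these blow-ups belong to our family over $\mathcal S$. Outside $U$, the form $\Omega$ tames them for small $\theta$, because it does so for $\theta=0$.

For a unit vector $v$ at a point of $\bar U$, put $A=\kappa(v,Iv)\geq0$. The Cauchy--Schwarz inequality for $\kappa(\cdot,I\cdot)$ gives $|\kappa(v,Jv)|\leq C\sqrt A$, with $C$ independent of $v$. Hence
$$\Omega(v,I_\theta v)\geq A\cos\theta-C\sqrt A\sin\theta+c\sin\theta.$$
The right side is positive for all $A$ when $\theta>0$ is small enough that $C^2\tan\theta<4c$.
\end{proof}

\begin{prop}
No symplectomorphism from $(X,\omega)$ to a smooth fiber of a nodal degeneration takes $\delta$ to a vanishing class.
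\end{prop}
\begin{proof}
Suppose one does, and let $Y$ be the minimal resolution of $X_0$. Simultaneous resolution, after a base change, gives a diffeomorphism $Y\cong X_t\cong X$. Under it, $K_Y=E$, the class $\pm\delta$ is an exceptional curve of $Y\to X_0$, and $a$ is pulled back from a K\"ahler class on $X_0$. In particular $a$ is nef on $Y$.

An orientation-preserving diffeomorphism between K\"ahler surfaces of non-negative Kodaira dimension preserves, up to sign, the pullback of the canonical class of the minimal model \cite{fm}. Hence $Y$ is a K3 surface $S'$ blown up at one point, and the exceptional curve has class $K_Y=E$.

Now $h=(a+7E)/6$ and $f=(h-\delta)/2$ have type $(1,1)$, so $f\in\NS(S')$. Since $a\cdot f=6$, the class $-f$ is not effective, and Riemann--Roch gives $h^0(S',f)\geq2$. Some member of $|f|$ therefore passes through the blown-up point, so $f-E$ is effective on $Y$. But $a\cdot(f-E)=-1$.
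\end{proof}

\section{Quadric Bundles}
\noindent
Let $n=2k+3$ with $k\geq0$. Let $S$ be the rational elliptic surface obtained from $\PP^2$ by resolving the pencil
$$w=\frac{(1+x)(1+y)(x+y)}{xy}.$$
Write $w,w'$ for this function on the two factors of $S\times S$. The hypersurface $\{ww'=1\}$ is the fiber product of \cite[\S2]{greer} for the automorphism $t\mapsto1/t$ of the base. It has $40$ nodes, all lying over $w\in\{0,-1,\infty\}$. Its projective small resolutions are simply connected rigid Calabi--Yau threefolds \cite{schoen,greer}.

Let $B$ be the blow-up of $S\times S$ at the nodes, and let $Z\subset B$ be the strict transform of the hypersurface. Then $Z$ is smooth and simply connected. Its only non-zero Hodge numbers $h^{p,q}$ with $p\neq q$ are $h^{3,0}=h^{0,3}=1$, and $B$ has none. Let $g$ be a section of $\OO(Z)$ defining $Z$. In the bundle of lines in $\OO(Z)^{\oplus k}\oplus\OO^{\oplus k}\oplus\OO$ over $B$, with fiber coordinates $(\xi:\eta:t)$, define
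$$X=\{\xi_1\eta_1+\dots+\xi_k\eta_k=g\,t^2\}.$$
This is a smooth projective $n$-fold. It equals $Z$ if $k=0$ and is rational if $k>0$, so it is simply connected.

Cutting $X$ into the pieces $\{t=0\}$, $\{t\neq0,\xi\neq0\}$ and $\{t\neq0,\xi=0\}$ gives
$$[X]=P(\mathbb L)[B]+\mathbb L^k[Z]$$
in the Grothendieck ring of varieties, where $\mathbb L=[\mathbb A^1]$ and $P$ is a polynomial. So the only non-zero Hodge numbers of $X$ with $p\neq q$ are
\begin{equation}\label{hodge}
h^{k+3,k}=h^{k,k+3}=1.
\end{equation}

\begin{prop}
$X$ contains an essential sphere $L$ which is Lagrangian for an integral K\"ahler form.
\end{prop}
\begin{proof}
On the torus $x=e^{i\alpha}$, $y=e^{i\beta}$ we have
$$w=8\cos\tfrac\alpha2\cos\tfrac\beta2\cos\tfrac{\alpha-\beta}2.$$
On the hexagon $|\alpha|,|\beta|,|\alpha-\beta|<\pi$, the function $\log w$ has negative definite Hessian and tends to $-\infty$ at the boundary. Hence the region $\mathcal B=\{ww'\geq1\}$ in the product of two hexagons is a compact $4$-ball, and it misses the nodes. Near $\mathcal B$, trivialize $\OO(Z)$ so that $g=ww'-1$. The only critical point of $g$ on $\mathcal B$ is a non-degenerate maximum. Therefore
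$$L=\{(b,\xi:\bar\xi:1)\ :\ b\in\mathcal B,\ |\xi|^2=g(b)\}\subset X$$
is an $n$-sphere.

The ball $\mathcal B$ is Lagrangian for the Fubini--Study form on $\PP^2\times\PP^2$, and it avoids every center blown up to obtain $B$. Taking these blow-ups small gives an integral K\"ahler form $\omega_B$ which vanishes on $\mathcal B$. Give $\OO(Z)$ a Hermitian metric for which our trivialization is unitary near $\mathcal B$. The curvature form of the relative $\OO(1)$, plus a large multiple of $\omega_B$, is an integral K\"ahler form $\omega$ on $X$. Near $\mathcal B$ the first summand is the Fubini--Study form of $\PP^{2k}$, which vanishes on $\{\eta=\bar\xi,\ t=1\}$. So $L$ is Lagrangian.

The form $d\log x\wedge d\log y$ on $S$ has a simple pole along the fiber $w=\infty$ and no other poles. Consequently the residue of
$$\frac{d\log x\wedge d\log y\wedge d\log x'\wedge d\log y'}{ww'-1}$$
is a holomorphic $3$-form on $Z$. It restricts to a real volume form on $\partial\mathcal B$. So there is a $3$-cycle $\gamma$ in $Z$, transverse to $\partial\mathcal B$, with $\gamma\cdot\partial\mathcal B\neq0$.

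Consider the cycle $\gamma\times\PP^k$ in $Z\times\PP^k=\{g=0,\ \xi=0\}\subset X$. It meets $L$ only where $\xi=\eta=0$. Near there, $X$ is locally the product of $Z$ with the $(\xi,\eta)$-space, in such a way that $L=\partial\mathcal B\times\{\eta=\bar\xi\}$. Hence $L\cdot(\gamma\times\PP^k)=\pm\,\gamma\cdot\partial\mathcal B\neq0$.
\end{proof}

\begin{prop}
If a smooth fiber $M$ of a nodal degeneration has the Betti and Chern numbers of $X$, then all of its vanishing classes are zero in $H_n(M,\Q)$.
\end{prop}
\begin{proof}
We use an identity in the spirit of Libgober and Wood \cite{lw}. The integers $\chi^p=\sum_q(-1)^qh^{p,q}$ are determined by the Chern numbers, and Hodge symmetry gives
$$\sum_p(-1)^p\chi^p\,(2p-n)^2=\sum_{p,q}(-1)^{p+q}h^{p,q}\big((p+q-n)^2+(p-q)^2\big).$$
So $\sum(-1)^{p+q}h^{p,q}(p-q)^2$ is determined by the Betti and Chern numbers. By (\ref{hodge}) it equals $-18$.

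The odd cohomology of $M$ is $H^n=H^{p,q}\oplus H^{q,p}$, of rank $2$, for some $p>q$. The even cohomology contributes non-negatively to the sum, so $p-q\geq3$. By Griffiths transversality, the line $H^{p,q}$ is flat over the punctured disk. The monodromy thus preserves a definite Hermitian form as well as a lattice, and it has finite order.

By the Picard--Lefschetz formula, the monodromy is the unipotent map
$$v\mapsto v\pm\sum m_i\langle v,\delta_i\rangle\delta_i,$$
where the $\delta_i$ are the vanishing classes and $m_i\geq1$. It must be the identity. Pairing with $v$ gives $\sum m_i\langle v,\delta_i\rangle^2=0$ for all $v$, so every $\delta_i$ is zero.
\end{proof}

\noindent
Symplectomorphisms preserve Chern numbers, so Thm.~\ref{B} holds for odd $n$.

\section{Blown-up Quadrics}
\noindent
Let $n=2m$ with $m\geq2$. The real locus of
$$Q=\{x_0^2=x_1^2+\dots+x_{n+1}^2\}\subset\PP^{n+1}$$
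is a sphere $L$, Lagrangian for the Fubini--Study form. Let $P\cong\PP^{m-1}$ be spanned by the vectors $e_{2j}+ie_{2j+1}$ for $1\leq j\leq m$. Let $\Pi_1,\Pi_2\cong\PP^m$ be spanned by $P$ and $e_0\pm e_1$. All three lie on $Q$. The subspace $P$ misses $L$, and each $\Pi_i$ meets $L$ in one point.

Let $Y$ be the blow-up of $Q$ along $P$, with hyperplane class $H$ and exceptional divisor $D$. The class $G=H-D$ defines the projection $Y\to\PP^{m+1}$ from $P$. Its fibers are copies of $\PP^{m-1}$, except for the strict transforms of $\Pi_1$ and $\Pi_2$, which we denote by the same letters. Choose smooth quadric hypersurfaces $Z_i\subset\Pi_i$ missing $L$. Let $X$ be the blow-up of $Y$ along $Z_1\sqcup Z_2$, with exceptional divisors $E_1,E_2$, and put $E=E_1+E_2$. The idea is that $\Pi_1$ and $\Pi_2$ come together when $L$ shrinks, which forces $Z_1$ and $Z_2$ to meet.

The manifold $X$ is rational and has no odd cohomology. The classes $H,D,E_1,E_2$ are a basis of $H^2(X,\Z)$, and
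\begin{gather}
K_Y=-nH+mD,\qquad K_X=K_Y+mE,\label{can}\\
E_1E_2=GE_1=GE_2=0\quad\text{in }H^4(X).\label{rel}
\end{gather}
For integers $2n\ll k_1\ll k_2$, set
$$A=k_1H-K_Y,\qquad a=k_2A-K_X.$$
The class $a$ describes two successive small blow-ups away from $L$. It therefore contains a K\"ahler form $\omega$ equal to a multiple of the Fubini--Study form near $L$. So $L$ is Lagrangian in $(X,\omega)$, and it is essential because $[L]^2=\pm2$.

To study degenerations we use the cone, contraction, base point free and vanishing theorems, and the negativity lemma, as in \cite{km}. We begin with two standard consequences.

\begin{lem}\label{tools}
Let $V$ be a $\Q$-factorial terminal projective $n$-fold with $H^1(\OO_V)=0$, and let $M$ be a line bundle on $V$.
\begin{enumerate}
\item If $kM-K_V$ is ample for some $k>2n$, then $M$ is pulled back from an ample bundle by a contraction $V\to V'$, and $-K_V$ is ample over $V'$.
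\item Suppose $M$ is pulled back from an ample bundle by a birational contraction $V\to V'$. If a line bundle $N$ satisfies $N\cdot M^{n-1}=N^2\cdot M^{n-2}=0$, then $N$ is $\Q$-linearly equivalent to a $\Q$-divisor exceptional over $V'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The bundle $M$ is non-negative on the part of the cone of curves where $K_V\geq0$. Each $K_V$-negative extremal ray contains a curve $C$ with $-K_V\cdot C\leq2n$, and then $M\cdot C>-1$. So $M$ is nef, and the base point free theorem applies.

(2) Take a resolution $\tilde V$ of $V$, and let $U\subset V'$ be the open set over which $\tilde V\to V'$ is an isomorphism. Let $\Sigma\subset V'$ be a general complete intersection surface of hyperplanes for a multiple of $M$. By the Hodge index theorem, $N$ is numerically trivial on the preimage of $\Sigma$ in $\tilde V$. The restriction $H^2(U,\Q)\to H^2(\Sigma\cap U,\Q)$ is injective by the Lefschetz theorem for quasi-projective manifolds \cite[II.1.2]{gm}. So $c_1(N)$ vanishes on $U$, and it is a rational combination of the divisors in $\tilde V\smallsetminus U$. Since $H^1(\OO_{\tilde V})=0$, this is a $\Q$-linear equivalence, which we push forward to $V$.
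\end{proof}

\noindent
Suppose now that $(X,\omega)$ is symplectomorphic to a smooth fiber $X_t$ of a nodal degeneration, and put $W=X_0$. We will show that $W$ is smooth, a contradiction which completes the proof of Thm.~\ref{B}.

As $n\geq4$, we have $H^2(W,\Z)=H^2(X,\Z)$, and (\ref{rel}) holds on $W$. The fiber $X_t$ has no odd cohomology and $\chi(\OO_{X_t})=1$, so $H^i(\OO_{X_t})=0$ for $i>0$. The same is true of $W$, because $h^i(\OO)$ is constant in a family with rational singularities \cite{dj}. Thus $\Pic(W)=H^2(X,\Z)$, and line bundles on $W$ extend to the nearby fibers.

The class $a$ is ample on $W$, and $K_W$ has the class $K_X$. By flatness and Riemann--Roch, each line bundle has the same Euler characteristic on $W$ as on $X$. Finally, $W$ is terminal and locally factorial, since it has only nodes and $n\geq4$.

\begin{prop}\label{step1}
The class $A$ defines a birational contraction $\varphi:W\to Y_0$ whose exceptional locus consists of two disjoint prime divisors $F_1,F_2$, with $E_i\sim_\Q c_iF_i$ for some $c_i>0$. Each $-E_i$ is $\varphi$-nef. The variety $Y_0$ is $\Q$-factorial and terminal, and $H,D$ descend to a basis of its Picard group.
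\end{prop}
\begin{proof}
Lemma \ref{tools}(1) gives $\varphi$, which is birational because $A^n>0$. Let $R$ be an extremal ray contracted by $\varphi$, and let $\psi$ be the contraction of $R$.

We claim that $\psi$ has a fiber of dimension at least $2$. Otherwise $R^2\psi_*$ vanishes on all coherent sheaves. Since $R^1\psi_*\OO_W=R^1\psi_*\OO_W(K_W)=0$, a contracted irreducible curve $C$ then has $H^1(\OO_C)=H^1(\OO_C(K_W))=0$, so $K_W\cdot C\geq-1$. But $K_W\cdot C$ is a negative multiple of $m$, by (\ref{can}).

On a surface contracted by $\psi$, all divisor classes of $W$ are numerically proportional to $a$. So (\ref{rel}) implies that at most one of $G,E_1,E_2$ is non-zero on $R$. Suppose $E_1\cdot R=E_2\cdot R=0$, and choose a curve $C$ in $R$ with $0<-K_W\cdot C\leq2n$. Then $A\cdot C=0$ reads $k_1H\cdot C=K_W\cdot C$, which is impossible as $k_1>2n$. Hence $G\cdot R=0$, and with $A\cdot R=0$ this gives $H\cdot R=D\cdot R=0$. Exactly one $E_i$ is non-zero on $R$, and it is negative because $K_W\cdot R<0$. In particular $-E_1$ and $-E_2$ are $\varphi$-nef.

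Since $\dim Z_i<n-2$, Lemma \ref{tools}(2) shows that $E_i$ is $\Q$-equivalent to a non-zero $\varphi$-exceptional divisor. By the negativity lemma it is not $\varphi$-trivial. So $\varphi$ contracts exactly two extremal rays $R_1,R_2$, with $E_i\cdot R_i<0$.

The contraction of $R_1$ is defined by $jA-E_2$ for $j\gg0$. By (\ref{rel}), Lemma \ref{tools}(2) applies to this bundle with $N=E_1$. The contraction is therefore divisorial, its exceptional locus is a prime divisor $F_1$, and $E_1\sim_\Q c_1F_1$ with $c_1>0$. The same holds for $R_2$. The Cartier divisors $F_1,F_2$ are distinct and $F_1F_2\,a^{n-2}=0$, so they are disjoint. Thus $\varphi$ is a composite of two divisorial extremal contractions, and the last assertion follows.
\end{proof}

\begin{prop}\label{step2}
$Y_0$ is the blow-up of a normal quadric $Q_0\subset\PP^{n+1}$ along a linear subspace $P_0\cong\PP^{m-1}$ not contained in its singular locus. Moreover $E_i\sim F_i$.
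\end{prop}
\begin{proof}
We have $K_{Y_0}\sim_\Q-nH+mD$, so $A$ is numerically $k_1H-K_{Y_0}$. By Lemma \ref{tools}, $H$ defines a birational contraction $\pi:Y_0\to Q_0$, the class $-D$ is $\pi$-ample, and $D$ is $\Q$-equivalent to an exceptional divisor. So $\pi$ is a divisorial extremal contraction, and $Q_0$ is terminal with $K_{Q_0}\sim_\Q-nH$. Vanishing gives $h^0(Q_0,H)=\chi(X,H)=n+2$, while $H^n=2$. A polarized variety with these invariants is a quadric hypersurface \cite[\S5]{fujita}.

The class group of a normal quadric is torsion-free. Hence $D,E_1,E_2$ are linearly equivalent to \emph{integral} divisors exceptional over $Q_0$. Exceptional prime divisors are linearly independent, so the $c_i$ are integers, and $c_i=1$ because $E_i$ is primitive in $\Pic(W)$. Likewise we may regard $D$ as an effective Cartier divisor whose support is the exceptional locus of $\pi$.

For $j\geq0$, put $I_j=\pi_*\OO(-jD)\subset\OO_{Q_0}$. The higher direct images vanish, so $I_j$ has the same Hilbert polynomial as the $j$th power of the ideal of $P$ in $Q$. In particular $I_1$ defines a subscheme with the Hilbert polynomial of $\PP^{m-1}$, which must be a linear subspace $P_0$.

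Every divisor over $Q_0$ with center $P_0$ has discrepancy at least $m$, because $Y_0$ is terminal and $K_{Y_0}=\pi^*K_{Q_0}+mD$. If $Q_0$ were singular along $P_0$, then blowing up $P_0$ would produce discrepancy $(m+1)-2=m-1$. So the equation of $Q_0$ vanishes to order exactly one along $P_0$.

Consequently $I_1^j$ also has the same Hilbert polynomial as for the pair $(Q,P)$. Since $I_1^j\subset I_j$, the two are equal, and $Y_0=\operatorname{Proj}\bigoplus I_j$ is the blow-up of $P_0$.
\end{proof}

\begin{prop}
$W$ is smooth.
\end{prop}
\begin{proof}
Choose coordinates $(y_1,\dots,y_m,u_0,\dots,u_{m+1})$ with $P_0=\{u=0\}$. Write the equation of $Q_0$ as $\sum y_i\ell_i(u)+q(u)=0$, with $\ell_i$ linear and $q$ quadratic. Then $Y_0$ is the hypersurface
$$\sum y_i\ell_i(u)+s\,q(u)=0$$
in a $\PP^m$-bundle over $\PP^{m+1}$ with fiber coordinates $(y:s)$. The projection to $\PP^{m+1}$ is given by $G$. Its fibers are hyperplanes in $\PP^m$, except over
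$$\Theta=\{\ell_1=\dots=\ell_m=q=0\},$$
where they are all of $\PP^m$.

Let $Z_i'=\varphi(F_i)$, with its reduced structure. These two subvarieties are disjoint, since $\varphi$ has connected fibers. The ideal of $Z_i'$ is $\varphi_*\OO(-E_i)$, and the higher direct images vanish because $-E_i$ is $\varphi$-nef. Hence
$$\chi(\OO_{Z_i'}(jH+lG))=\chi(\OO_{Z_i}(jH+lG)),$$
and the right side is independent of $l$. So $Z_i'$ lies in a fiber of $G$ and has dimension $m-1$ and degree $2$. It is thus a quadric hypersurface in a fiber over $\Theta$. Two hypersurfaces in $\PP^m$ always meet, as $m\geq2$, so $\Theta$ has at least two points.

Away from the two fibers containing $Z_1'$ and $Z_2'$, the variety $Y_0$ is isomorphic to an open subset of $W$ and has only finitely many singular points. If there were a non-trivial relation $\sum y_i\ell_i=0$, then $\Theta$ would be infinite, and $Y_0$ would be singular at the point $(y:0)$ over each point of $\Theta$. So the $\ell_i$ are independent and cut out a line. If $q$ vanished on this line, a change of the $y_i$ would make $q=0$, and $Y_0$ would be singular at $(0:1)$ over each point of the line. Therefore $q$ has two distinct zeros on the line. This means that $Q_0$ is smooth, so $Y_0\cong Y$, with $Z_i'$ a quadric in $\Pi_i$.

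Let $I$ be the ideal of $Z_1'\sqcup Z_2'$. This is a local complete intersection which deforms flatly to $Z_1\sqcup Z_2$ inside $Y$. So $I^j$ and $\varphi_*\OO(-jE)$ have the same Hilbert polynomial, and the first is contained in the second. They are equal, and $W$ is the blow-up of $I$.

Locally $I=(v_1,\dots,v_m,r(z))$, where $\Pi_i=\{v=0\}$ has coordinates $z$. One chart of the blow-up is $r(z)=v_1t$, with the further free coordinates $v_2/v_1,\dots,v_m/v_1$. A singular point of $Z_i'$ would thus give $W$ a singular locus of dimension at least $m-1\geq1$. Since $W$ has isolated singularities, both $Z_i'$ are smooth, and so is $W$.
\end{proof}

\end{document}
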